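\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Dsg}{D_{\mathrm{Sg}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bij}{\;\underset{\sigma}{\overset{\tau}{\rightleftarrows}}\;}
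\newcommand{\col}[1]{\left\{\begin{array}{c}#1\end{array}\right\}}

\title[Singularity categories beyond complete intersections]{Subcategories of singularity categories beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{13D09, 18G80 (13D02, 14F08)}
\keywords{Singularity category, Golod ring, localizing subcategory, telescope conjecture}

\begin{abstract}
We extend Stevenson's classification of subcategories of the stable derived category from hypersurface singularities to a class containing all Golod and all Burch singularities. In particular, we classify the localizing submodules generated by sheaves for every noetherian separated scheme of codepth at most two. We prove the relative telescope conjecture for these singularities, for complete intersections in Golod rings, and for all singularities of codepth at most three. It fails in codepth five.
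\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Neeman \cite{Ne1} showed that the localizing subcategories of the derived category of a commutative noetherian ring correspond to sets of primes. He also showed that the smashing ones are generated by compact objects, a statement known as the \emph{telescope conjecture}. For singularity categories the corresponding theorems are due to Stevenson \cite{St2}, who built on work of Takahashi \cite{Ta1}.

Let $X$ be a noetherian separated scheme and let $S(X)$ be the homotopy category of acyclic complexes of injective quasi-coherent sheaves. Krause \cite{Kr3} constructs a functor $s\colon D(X)\to S(X)$ which identifies
\[
\Dsg(X)=D^b(\operatorname{Coh}X)/D^{\mathrm{perf}}(X),
\]
up to summands, with the compact objects of $S(X)$. The category $D(X)$ acts on $S(X)$, and a subcategory closed under the action is called a \emph{submodule}. When $X$ is affine, all localizing subcategories are submodules. The action provides supports, and hence assignments
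\[
\sigma(\cL)=\bigcup_{A\in\cL}\supp A,\qquad
\tau(W)=\{A\in S(X)\mid \supp A\subseteq W\}.
\]
If $X$ has hypersurface singularities, Stevenson proves that these match the localizing submodules with the subsets of $\Sing X$. He deduces the \emph{relative} telescope conjecture, which is the telescope conjecture for submodules, and obtains similar results for complete intersections.

The classification of \emph{thick} subcategories of $\Dsg$ has since been carried much further. It is governed by Takahashi's dominant local rings \cite{Ta2}. These include rings with quasi-decomposable maximal ideal \cite{NT}, Burch rings \cite{DKT}, certain Gorenstein rings \cite{Ki} and, by a recent theorem of Kobayashi and Mifune \cite{KM}, all Golod rings. Those results concern compact objects. Our purpose is to move the theorems on localizing and smashing subcategories beyond complete intersections.

One adjustment is unavoidable: already for $k[x,y]/(x,y)^2$ there are localizing subcategories not determined by their support (Example \ref{ex_needed}). We say that a localizing submodule is \emph{generated by sheaves} if it is generated, as a localizing submodule, by objects $sM$ where the $M$ are arbitrary quasi-coherent sheaves. On a Gorenstein scheme, and so in the setting of \cite{St2}, every localizing submodule has this property.

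We call a singular local ring \emph{fissile} if there is a map from a syzygy of its residue field to a later one which is non-zero modulo the maximal ideal, or an endomorphism of a syzygy which is not scalar modulo the maximal ideal. A singular ring is fissile if it is a hypersurface, a Golod ring, or a Burch ring, if its maximal ideal is quasi-decomposable, or if some syzygy of its residue field is decomposable. Our first theorem therefore contains \cite[Theorems 6.13, 6.15, and 7.7]{St2}.

\begin{thm*}[\ref{thm_main}]
Suppose the local ring at each singular point of $X$ is fissile. Then there are order preserving bijections
\[
\col{\text{subsets of }\Sing X}\bij
\col{\text{localizing submodules of }S(X)\\ \text{generated by sheaves}}
\]
and
\[
\col{\text{specialization closed}\\ \text{subsets of }\Sing X}\bij
\col{\text{smashing submodules of }S(X)}.
\]
The smashing submodules are generated by compact objects, and so correspond to the thick $D^{\mathrm{perf}}(X)$-submodules of $\Dsg(X)$.
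\end{thm*}

The \emph{codepth} of a local ring is its embedding dimension minus its depth, and the codepth of $X$ is the supremum of those of its local rings. Hypersurface singularities are the case of codepth at most one. In codepth two, which covers all Cohen--Macaulay subschemes of codimension two in a regular scheme, no hypothesis on the singularities is needed.

\begin{thm*}[\ref{thm_two}]
Suppose $X$ has codepth at most two. For $x\in\Sing X$ let $P_x=\mathbb{P}^1_{k(x)}$ if $\mathcal{O}_{X,x}$ is a complete intersection of codimension two, and let $P_x$ be a point otherwise. The localizing submodules of $S(X)$ generated by sheaves correspond bijectively to the subsets of $\coprod_x P_x$.
\end{thm*}

The telescope conjecture holds more widely still.

\begin{thm*}[\ref{thm_tele}]
Suppose the local ring at each singular point of $X$ satisfies one of the following conditions:
\begin{itemize}
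\item[$(i)$] it is fissile;
\item[$(ii)$] its completion is the quotient of a Golod local ring by a regular sequence;
\item[$(iii)$] it has codepth at most three.
\end{itemize}
Then the relative telescope conjecture holds for $S(X)$.
\end{thm*}

Regular rings are Golod, so $(ii)$ includes all complete intersections. Condition $(iii)$ covers every closed subscheme of a regular threefold.

One would like to remove the hypotheses altogether. This is impossible: Theorem \ref{thm_counter} gives an artinian ring of codepth five for which the telescope conjecture fails. Thus the optimal bound in $(iii)$ is three or four. We have not been able to decide which. Nor do we characterize the schemes for which the first bijection of Theorem \ref{thm_main} holds.

Sections \ref{sec_prelim} and \ref{sec_alg} collect what we need about singularity categories and local rings. Section \ref{sec_local} treats fissile local rings, and Section \ref{sec_schemes} passes to schemes. The remaining cases of the telescope conjecture are proved in Section \ref{sec_tele}, and the counterexample occupies Section \ref{sec_counter}.

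\section{Preliminaries on singularity categories}\label{sec_prelim}

Throughout, $X$ is a noetherian separated scheme and $(R,\m,k)$ is a commutative noetherian local ring. A \emph{bounded} complex is one with bounded cohomology; we impose no finiteness on its terms. We write $\Loc(-)$ for the localizing subcategory generated by a class of objects.

\subsection{Smashing subcategories}
Let $\cK$ be a compactly generated triangulated category. A localizing subcategory $\cS$ is \emph{smashing} if its inclusion has a coproduct preserving right adjoint $\Gamma_\cS$. Equivalently, $\cS$ is generated by a set and its right orthogonal $\cS^\perp$ is closed under coproducts. We use three general facts.

\begin{itemize}
\item[(T1)] If $\cS$ is smashing, each map from a compact object $C$ to an object of $\cS$ factors through a map $C\to C'$ of compact objects which itself factors through an object of $\cS$ \cite[Theorem A]{Kr1}.
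\item[(T2)] Whether $\cK$ satisfies the telescope conjecture depends only on the triangulated category $\cK^c$ of compact objects \cite[\S\S12--13]{Kr2}.
\item[(T3)] If $\cS_0$ is generated by compact objects then $\cK/\cS_0$ is compactly generated, and for each of its compact objects $C$ the object $C\oplus\Sigma C$ comes from $\cK^c$ \cite[4.4.9, 4.5.12]{Ne2}. Hence $\cK/\cS_0$ satisfies the telescope conjecture if and only if every smashing subcategory of $\cK$ containing $\cS_0$ is generated by compact objects.
\end{itemize}

\subsection{Supports}
We write $\odot$ for the action of $D(X)$ on $S(X)$ and $\Gamma_x$ for the idempotent functor attached to $x\in X$, so that $\supp A=\{x\mid\Gamma_xA\neq0\}$. The functor $s$ is denoted $I_\lambda Q_\rho$ in \cite{Kr3,St2}. We recall the following.

\begin{itemize}
\item[(S1)] On bounded complexes $s$ commutes with passage to the local rings of $X$. Over $R$ there is a natural isomorphism $s(P\otimes M)\cong P\odot sM$ for $M$ bounded and $P$ a finite complex of flat modules \cite[5.3--5.5]{St2}, \cite[6.6]{Kr3}.
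\item[(S2)] For $R=\mathcal{O}_{X,x}$ one has $\Gamma_xS(X)\simeq\Gamma_\m S(R)$. This category is generated by its compact object $sk$, and is non-zero exactly when $R$ is singular. All its localizing subcategories are submodules \cite[3.10, 5.7, 5.10, 7.2, 7.3]{St2}.
\item[(S3)] The category $\Gamma_\m S(R)$ is the homotopy category of acyclic complexes of direct sums of copies of the injective hull of $k$ \cite[3.11]{St2}. In particular it depends only on $\widehat R$.
\item[(S4)] By the local-to-global principle \cite[Theorem 6.9]{St1}, $\cL\mapsto(\Gamma_x\cL)_x$ is a bijection between localizing submodules of $S(X)$ and families of localizing subcategories of the $\Gamma_xS(X)$. If $W$ is specialization closed then $\tau(W)$ is generated by compact objects \cite[Corollary 4.11]{St1}.
\end{itemize}

An object of $\Dsg(R)$ with minimal free resolution $G$ is isomorphic to each brutal truncation $G_{\geq m}$. A morphism of $\Dsg(R)$ is represented by a chain map between such truncations for $m\gg0$, and so induces maps on $\Tor_n(k,-)$ for $n\gg0$.

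The next lemma is the exact sequence of stable cohomology studied by Avramov and Veliche \cite{AV}. For a bounded complex $M$ put
\[
B^j(M)=\bigoplus_n\Ext_R^{j+n}(k,R)\otimes_k\Tor^R_n(k,M).
\]

\begin{lem}\label{lem_les}
There is an exact sequence, natural in $M$,
\[
\Ext^j_R(k,M)\xrightarrow{\ s\ }\Hom(sk,\Sigma^jsM)\xrightarrow{\ \partial\ }B^{j+1}(M)\longrightarrow\Ext_R^{j+1}(k,M).
\]
\end{lem}
\begin{proof}
Krause's recollement gives a natural triangle $Q_\lambda M\to Q_\rho M\to sM\to$ of complexes of injectives, in which $Q_\rho M$ is an injective resolution. By \cite[5.3]{St2} we have $Q_\lambda M\cong G\otimes J$, where $G$ is a free resolution of $M$ and $J$ is the minimal injective resolution of $R$. Apply $\Hom_R(k,-)$ and take cohomology. The third term computes maps out of $sk$ \cite[Lemma 2.1]{Kr3}. The first becomes $G\otimes\Hom_R(k,J)$, whose cohomology is $B^*(M)$.
\end{proof}

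\begin{lem}\label{lem_supp}
For $M$ bounded, $\Gamma_\m sM\neq0$ if and only if $\Tor_n(k,M)\neq0$ for infinitely many $n$.
\end{lem}
\begin{proof}
Suppose infinitely many of these groups are non-zero. As $\Ext^*(k,R)\neq0$, we have $B^j(M)\neq0$ for arbitrarily negative $j$, whereas $\Ext^j(k,M)=0$ for $j\ll0$. So $\Hom^*(sk,sM)\neq0$, and hence $\Gamma_\m sM\neq0$.

Conversely, suppose $\Tor_n(k,M)=0$ for $n>n_0$. Let $K$ be the Koszul complex on $e$ generators of $\m$. For a finitely generated module $N$ the homology of $N\otimes K$ has finite length and lies in degrees $0,\dots,e$. Thus $\Tor_n(N,K\otimes M)=0$ for $n>n_0+e$, and $K\otimes M$ is quasi-isomorphic to a finite complex $P$ of flat modules. By (S1), $K\odot sM\cong P\odot sR=0$. Since $\Gamma_\m R\in\Loc(K)$ we get $\Gamma_\m sM=0$.
\end{proof}

\section{Some commutative algebra}\label{sec_alg}

Let $F$ be the minimal free resolution of $k$, with syzygies $\Omega^ak$.

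\begin{defn}\label{defn_fissile}
A singular local ring $R$ is \emph{fissile} if there are integers $0\leq a\leq b$ and a homomorphism $\theta\colon\Omega^ak\to\Omega^bk$ such that either $a<b$ and $k\otimes\theta\neq0$, or $a=b$ and $k\otimes\theta$ is not multiplication by a scalar.
\end{defn}

Since $\Hom$ between finitely generated modules commutes with completion, $R$ is fissile if and only if $\widehat R$ is.

\begin{ex}\label{ex_fissile}
A singular ring is clearly fissile if some syzygy of $k$ is decomposable, or is a direct summand of a later one. The latter condition was studied by Cuong and Kobayashi \cite{CK}. So the following singular rings are fissile.
\begin{itemize}
\item[(1)] Golod rings, and in particular hypersurfaces. If $e$ is the embedding dimension, $\Omega^{e+1}k$ is a direct sum of copies of earlier syzygies \cite[Theorem 1.1]{CD}.
\item[(2)] Burch rings and rings with quasi-decomposable maximal ideal. If $t$ is the depth, an earlier syzygy is a summand of $\Omega^{t+2}k$ \cite[\S4]{Ta3}.
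\item[(3)] Rings with $\m^3=0$ which are not Koszul. Here $k$ is a summand of $\Omega^bk$ for some $b>0$ \cite{Le}.
\end{itemize}
\end{ex}

\begin{lem}\label{lem_retract}
If $R$ is singular and $\Sigma^jk$ is a retract of $k$ in $\Dsg(R)$ for some $j>0$, then $R$ is fissile.
\end{lem}
\begin{proof}
The split monomorphism is represented by a chain map $(\Sigma^jF)_{\geq m}\to F_{\geq m}$ which is injective modulo $\m$ in all large degrees. For $n\gg0$ take $\theta$ to be the induced map $\Omega^{n-j}k\to\Omega^nk$.
\end{proof}

\begin{prop}\label{prop_structure}
Let $R$ be complete and singular. Suppose $R$ is the quotient of a Golod local ring by a regular sequence, or has codepth at most three. Then either $R$ is fissile, or the Koszul complex on some generating set of $\m$ is quasi-isomorphic as a dg ring to one of the following finite dimensional graded $k$-algebras:
\begin{itemize}
\item[$(a)$] $(k\ltimes W)\otimes_k\Lambda$, where $W$ lies in positive degrees and $\Lambda$ is an exterior algebra on generators of degree one;
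\item[$(b)$] a graded commutative algebra $E=k\oplus E_1\oplus E_2\oplus E_3$ with $E_1^2=0$, $\dim E_1\geq2$, and $\dim E_3=1$, for which $E_1\times E_2\to E_3$ is a perfect pairing.
\end{itemize}
\end{prop}
\begin{proof}
If $R$ is a quotient of a regular local ring $Q$, its Koszul complex on a regular system of parameters of $Q$ is quasi-isomorphic to $R\otimes^{\mathbf L}_Qk$.

Suppose $R=A/(f_1,\dots,f_c)$ with $A$ Golod and the $f_i$ a regular sequence. We may assume $A$ is complete, with minimal Cohen presentation $Q\to A$. Then $A\otimes^{\mathbf L}_Qk\simeq k\ltimes W$ by \cite[Theorem 2.3]{Av1}. As $R$ is quasi-isomorphic to the tensor product over $Q$ of $A$ with the Koszul complex on lifts of the $f_i$, we are in case $(a)$. This covers codepth at most two, where every ring is Golod or a complete intersection \cite[5.3.4]{Av2}.

Suppose $R$ has codepth three and let $Q\to R$ be a minimal Cohen presentation. The minimal $Q$-free resolution $G$ of $R$ is a graded commutative dg algebra \cite{BE}, so the Koszul complex is quasi-isomorphic to the graded algebra $H=G\otimes_Qk$. By the classification of Weyman and of Avramov, Kustin, and Miller \cite{AKM}, as stated in \cite[1.3]{Av3}, we have $H=E\ltimes W'$ with $E_+W'=0$. Here $E$ is of the form $(a)$ in the classes $\mathbf C(3)$ and $\mathbf H(p,q)$, and of the form $(b)$ in the class $\mathbf G(r)$. In the remaining classes $\mathbf T$ and $\mathbf B$ its components have dimensions $(1,3,3,0)$ and $(1,2,3,1)$.

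If $W'=0$ the last two classes cannot occur, since $H$ has Euler characteristic zero. If $W'\neq0$ then the dg $G$-module $H_+$ has a summand $\Sigma^ik$ with $i\geq1$. Under $D(G)\simeq D(R)$ the module $H$ corresponds to the Koszul complex, which is perfect. So $k\cong\Sigma H_+$ in $\Dsg(R)$, and Lemma \ref{lem_retract} applies.
\end{proof}

\section{The classification theorem for local rings}\label{sec_local}

In this section $R$ is singular. For a localizing subcategory $\cL\subseteq S(R)$, let $\mathfrak b_\cL$ be the two-sided graded ideal of $\End^*(sk)$ formed by the maps which factor through an object of $\cL$. Call a map $f$ of bounded complexes in $D(R)$ \emph{persistent} if $\Tor_n(k,f)\neq0$ for infinitely many $n$.

\begin{lem}\label{lem_key}
Suppose $f\colon M\to N$ is persistent and $sf$ factors through an object of $\cL$. Then each $\gamma\colon sk\to\Sigma^jsk$ is congruent modulo $\mathfrak b_\cL$ to $su$ for some $u\in\Ext^j_R(k,k)$.
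\end{lem}
\begin{proof}
Choose $m$ such that $\partial\gamma$ lies in $\Ext^*(k,R)\otimes\Tor_{\leq m}(k,k)$. Put $P=F_{\leq m}$ and let $\pi\colon P\to k$ be the augmentation. The image of $\Tor_*(k,\pi)$ is $\Tor_{\leq m}(k,k)$.

Since $P\otimes M$ is bounded and $f$ is persistent, we can choose $n$ with
\[
\Ext^{j+1-n}(k,P\otimes M)=0\quad\text{and}\quad\Tor_n(k,f)\neq0.
\]
Maps $N\to\Sigma^nk$ correspond to linear forms on $\Tor_n(k,N)$. So there are $\phi\colon N\to\Sigma^nk$ and $z\in\Tor_n(k,M)$ such that $\phi f$ sends $z$ to $1\in\Tor_0(k,k)$. Consider
\[
g\colon P\otimes M\xrightarrow{\ P\otimes f\ }P\otimes N\xrightarrow{\ \pi\otimes\phi\ }\Sigma^n(k\otimes^{\mathbf L}k)\longrightarrow\Sigma^nk,
\]
where the last map is multiplication. By the K\"unneth isomorphism, $\Tor_*(k,g)$ sends $y\otimes z$ to $\pm\pi(y)$ for each homogeneous $y\in\Tor_*(k,P)$. Hence $\partial\gamma$ is the image under $g$ of some $w\in B^{j+1-n}(P\otimes M)$.

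By Lemma \ref{lem_les} and the choice of $n$, we have $w=\partial h$ for some $h\colon sk\to\Sigma^{j-n}s(P\otimes M)$. Then $\partial(\gamma-sg\circ h)=0$, so $\gamma-sg\circ h=su$ for some $u$. Finally $sg$ factors through $s(P\otimes f)\cong P\odot sf$, and hence through an object of $\cL$.
\end{proof}

\begin{lem}\label{lem_unit}
If $0\neq u\in\Ext^a_R(k,k)$ and $su\in\mathfrak b_\cL$, then $sk\in\cL$.
\end{lem}
\begin{proof}
Put $P=F_{\leq a}$. On homology in degree $a$, the map $P\otimes u\colon P\otimes k\to P\otimes\Sigma^ak$ is the non-zero linear form $\Tor_a(k,k)\to k$ defined by $u$. Its source and target are direct sums of shifts of $k$, so the identity of $\Sigma^ak$ factors through $P\otimes u$. Therefore $\Sigma^ask$ is a retract of an object of $\cL$.
\end{proof}

\begin{prop}\label{prop_key}
Let $R$ be fissile. If $f$ is persistent and $sf$ factors through an object of $\cL$, then $sk\in\cL$.
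\end{prop}
\begin{proof}
Let $\theta\colon\Omega^ak\to\Omega^bk$ be as in Definition \ref{defn_fissile}. The connecting maps $\delta_n\colon k\to\Sigma^n\Omega^nk$ are inverted by $s$. Suppressing shifts, we obtain an element
\[
\gamma=(s\delta_b)^{-1}\circ s\theta\circ s\delta_a\in\End^{a-b}(sk).
\]
By Lemma \ref{lem_key} there is a scalar $\lambda\in k$, equal to zero if $a<b$, with $\gamma-\lambda\in\mathfrak b_\cL$. By the choice of $\theta$ there is a map $\psi\colon\Omega^bk\to k$ with $\psi\theta-\lambda\psi\neq0$. As $F$ is minimal, composition with $\delta_a$ identifies $\Hom_R(\Omega^ak,k)$ with $\Ext^a(k,k)$. So $u=(\psi\theta-\lambda\psi)\delta_a$ is non-zero, and
\[
su=s(\psi\delta_b)\circ(\gamma-\lambda)\in\mathfrak b_\cL.
\]
Now apply Lemma \ref{lem_unit}.
\end{proof}

\begin{thm}\label{thm_local}
Let $R$ be fissile.
\begin{itemize}
\item[$(1)$] For each bounded complex $M$, the object $\Gamma_\m sM$ is zero or generates $\Gamma_\m S(R)$.
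\item[$(2)$] The only smashing subcategories of $\Gamma_\m S(R)$ are zero and $\Gamma_\m S(R)$.
\end{itemize}
\end{thm}
\begin{proof}
(1) If $\Gamma_\m sM\neq0$ then $\mathrm{id}_M$ is persistent by Lemma \ref{lem_supp}. So $sk\in\Loc(sM)$ by Proposition \ref{prop_key}, and applying $\Gamma_\m$ gives $sk\in\Loc(\Gamma_\m sM)$.

(2) The Koszul complex $K$ on generators of $\m$ has homology of finite length. It is therefore quasi-isomorphic to a finite complex $K'$ of modules of finite length. Choose $N$ with $\m^NK'=0$.

Let $\cS$ be a non-zero smashing subcategory. There is a non-zero map from $sk$ to an object of $\cS$. Applying (T1) $N$ times gives maps of compact objects
\[
sk=C_0\xrightarrow{f_1}C_1\longrightarrow\cdots\xrightarrow{f_N}C_N,
\]
each factoring through an object of $\cS$, whose composite $f$ is non-zero. After adding summands we may assume that the $C_i$ lie in $\Dsg(R)$. Represent the $f_i$ by chain maps between truncations $G^i_{\geq m}$ of minimal free resolutions. If one of these chain maps is persistent, then $sk\in\cS$ by Proposition \ref{prop_key} and we are done.

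Otherwise, after increasing $m$, they all have entries in $\m$. Their composite has entries in $\m^N$, so its tensor product with $K'$ is zero. As the dual complex $K^\vee$ is a shift of $K$, we get $K^\vee\otimes f=0$ in $\Dsg(R)$. By naturality, $f$ vanishes after composition with the map $K^\vee\otimes k\to k$ induced by $K^\vee\to R$. This map is a split epimorphism, so $f=0$, a contradiction.
\end{proof}

\begin{ex}\label{ex_needed}
Part (1) does not hold for all objects of $S(R)$. Let $R=k[x,y]/(x,y)^2$, let $\xi\in\Ext^1(k,k)$ be dual to $x$, and let $A$ be the homotopy colimit of
\[
sk\xrightarrow{\xi}\Sigma sk\xrightarrow{\xi}\Sigma^2sk\longrightarrow\cdots.
\]
Let $G$ be the complex which in each degree is free on the infinite words in $x,y$ containing finitely many letters $x$, with $d[w_1w_2\cdots]=w_1[w_2\cdots]$. It is acyclic, so $H^*(-\otimes G)$ is a homological functor on $\Dsg(R)$. This extends to a coproduct preserving homological functor on $S(R)$ \cite[\S2]{Kr1}. The extension does not kill $sk$. It kills $A$, since $\xi$ acts locally nilpotently on $k\otimes G$. The functor defined by words with finitely many letters $y$ does not kill $A$. So $\Loc(A)$ is neither zero nor $S(R)$.
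\end{ex}

\section{Schemes}\label{sec_schemes}

We first show that the telescope conjecture can be checked one point at a time. Related local-to-global principles appear in \cite{An,HHZ}. We work with an arbitrary action in the sense of \cite{St1}, since a second case is needed in the next section.

\begin{prop}\label{prop_ltg}
Let $\mathcal T$ be a rigidly-compactly generated tensor triangulated category with a monoidal model and noetherian spectrum, acting on a compactly generated category $\cK$. If each $\Gamma_x\cK$ satisfies the telescope conjecture, then every smashing submodule of $\cK$ is generated by compact objects of $\cK$.
\end{prop}
\begin{proof}
Let $\cS$ be a smashing submodule and put $\cS_0=\Loc(\cS\cap\cK^c)$. Compact objects of $\mathcal T$ act by functors which preserve compactness and are adjoint to the actions of their duals \cite[\S4]{St1}. It follows that $\cS_0$, $\cS^\perp$, and $\cS_0^\perp$ are localizing submodules. It suffices to show that $\mathcal R=\cS\cap\cS_0^\perp$ is zero.

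Suppose not. Supports detect vanishing \cite[Theorem 6.9]{St1}, so we can choose a point $x$ in the support of $\mathcal R$ whose closure $Z$ is minimal. Applying $\Gamma_x$ to localization triangles shows that $\Gamma_x\cS$ is smashing in $\Gamma_x\cK$. It is therefore generated by objects $C$ which are compact in $\Gamma_x\cK$.

Fix such a $C$. For $A\in\cS_0^\perp$ the object $\Gamma_\cS A$ lies in $\mathcal R$. So $\Gamma_Z\Gamma_\cS A$ is supported in $\{x\}$ and lies in $\Gamma_x\cK$. Hence
\[
\Hom(C,A)\cong\Hom(C,\Gamma_Z\Gamma_\cS A)
\]
commutes with coproducts of objects $A\in\cS_0^\perp$. In other words, $C$ is compact in $\cK/\cS_0$. By (T3), $C\oplus\Sigma C$ is isomorphic there to some $C'\in\cK^c$. Then $C'$ lies in $\cS$, hence in $\cS_0$, and so $C\in\cS_0$. Thus $\Gamma_x\mathcal R\subseteq\cS_0\cap\cS_0^\perp=0$, contrary to the choice of $x$.
\end{proof}

\begin{lem}\label{lem_sheaves}
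For each $x\in X$ the submodule $\Gamma_xS(X)$ is generated by sheaves. If $\mathcal O_{X,x}$ is Gorenstein, every object of $\Gamma_xS(X)$ has the form $sN$ for a quasi-coherent sheaf $N$.
\end{lem}
\begin{proof}
Let $N$ be an $\mathcal O_{X,x}$-module supported at the closed point, regarded as a quasi-coherent sheaf on $X$. For $y\neq x$, either $N_y=0$ or an element of $\m_y$ acts invertibly on $N_y$. So $sN\in\Gamma_xS(X)$ by (S1) and Lemma \ref{lem_supp}. Taking $N=k(x)$ proves the first claim.

Over a Gorenstein local ring, an acyclic complex of injectives $A$ is isomorphic to $sN$ for $N=Z^0A$ \cite[7.13, 7.14]{Kr3}. If $A$ is as in (S3) then $N$ is supported at the closed point.
\end{proof}

In view of (S4), on a Gorenstein scheme every localizing submodule is generated by sheaves.

\begin{thm}\label{thm_main}
Suppose the local ring at each singular point of $X$ is fissile. Then there are order preserving bijections
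\[
\col{\text{subsets of }\Sing X}\bij
\col{\text{localizing submodules of }S(X)\\ \text{generated by sheaves}}
\]
and
\[
\col{\text{specialization closed}\\ \text{subsets of }\Sing X}\bij
\col{\text{smashing submodules of }S(X)}.
\]
The smashing submodules are generated by compact objects, and so correspond to the thick $D^{\mathrm{perf}}(X)$-submodules of $\Dsg(X)$.
\end{thm}
\begin{proof}
For $W\subseteq\Sing X$ the submodule $\tau(W)$ is generated by the non-zero categories $\Gamma_xS(X)$ with $x\in W$. So $\sigma\tau(W)=W$, and $\tau(W)$ is generated by sheaves by Lemma \ref{lem_sheaves}.

Let $\cL$ be a localizing submodule generated by objects $sM$, with each $M$ a bounded complex. Then $\Gamma_x\cL$ is generated by the objects $\Gamma_xsM$. By (S1) and Theorem \ref{thm_local}(1) it is zero or all of $\Gamma_xS(X)$. Hence $\cL=\tau\sigma(\cL)$ by (S4). This proves the first bijection.

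By Theorem \ref{thm_local}(2) each $\Gamma_xS(X)$ satisfies the telescope conjecture. So by Proposition \ref{prop_ltg} a smashing submodule $\cS$ is generated by objects $sM$ with $M\in D^b(\operatorname{Coh}X)$. In particular $\cS=\tau\sigma(\cS)$. By Lemma \ref{lem_supp} the support of such an $sM$ is the locus where $M$ is not perfect, so $\sigma(\cS)$ is specialization closed. Conversely, if $W$ is specialization closed then $\tau(W)$ is generated by compact objects and is therefore smashing. Finally, submodules generated by compact objects correspond to thick submodules of $S(X)^c$, and so to those of its dense subcategory $\Dsg(X)$.
\end{proof}

Complete intersection points can be added using Stevenson's theorem. For $x\in\Sing X$ let $P_x=\mathbb P^{c-1}_{k(x)}$ if $\mathcal O_{X,x}$ is a complete intersection of codimension $c$, and let $P_x$ be a point otherwise.

\begin{thm}\label{thm_two}
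Suppose the local ring at each singular point of $X$ is fissile or a complete intersection. This holds whenever $X$ has codepth at most two. Then there is an order preserving bijection between the subsets of $\coprod_{x\in\Sing X}P_x$ and the localizing submodules of $S(X)$ generated by sheaves.
\end{thm}
\begin{proof}
At a complete intersection point, the localizing subcategories of $\Gamma_xS(X)$ correspond to the subsets of $P_x$, by (S3) and \cite[Corollary 10.5]{St2} applied to the completion. They are all generated by sheaves, by Lemma \ref{lem_sheaves}. At any other singular point, the preceding proof shows that a submodule generated by sheaves has component zero or $\Gamma_xS(X)$, and both of these are generated by sheaves. Now apply (S4). In codepth at most two every local ring is Golod or a complete intersection \cite[5.3.4]{Av2}.
\end{proof}

\section{The telescope conjecture in codepth three}\label{sec_tele}

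It remains to treat cases $(a)$ and $(b)$ of Proposition \ref{prop_structure}. As in the work of Benson, Iyengar, and Krause \cite{BIK}, we pass to the Koszul complex and then to its Koszul dual.

\begin{lem}\label{lem_descent}
Let $\Phi\colon\cK\to\cK'$ and $\Psi\colon\cK'\to\cK$ be exact functors between compactly generated categories which preserve coproducts and compact objects. Suppose $\Loc(\Psi\Phi A)=\Loc(A)$ for all $A\in\cK$. If $\cK'$ satisfies the telescope conjecture then so does $\cK$.
\end{lem}
\begin{proof}
Let $\cS\subseteq\cK$ be smashing. The subcategory $\cS'=\Loc(\Phi\cS)$ is generated by a set. Its right orthogonal is the preimage of $\cS^\perp$ under the right adjoint of $\Phi$, which preserves coproducts. So $\cS'$ is smashing, and is generated by a set $\mathcal C$ of compact objects. Then $\cS=\Loc(\Psi\Phi\cS)=\Loc(\Psi\mathcal C)$.
\end{proof}

For a cohomologically graded ring $U$ we write $D(U)$ for the derived category of right dg modules over $U$ with zero differential, and $D(\Gr U)$ for that of complexes of graded modules. Graded modules are regarded as dg modules with zero differential. The following use of the K\"unneth formula goes back to Bazzoni and \v S\v tov\'\i\v cek \cite{BS}.

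\begin{lem}\label{lem_kunneth}
Let $U$ have graded global dimension at most two. Let $\cS\subseteq D(U)$ be smashing with localization functor $L$, and put $T=H^*(LU)=\End^*(LU)$. Suppose the ring $T$ has flat dimension at most one as a left $U$-module. Then $T\otimes_U^{\mathbf L}T\cong T$ by multiplication, and
\[
\cS=\{A\mid\Tor_*^U(H^*A,T)=0\}=\{A\mid A\otimes_U^{\mathbf L}T=0\}.
\]
\end{lem}
\begin{proof}
Given $A$, choose a triangle $A'\to P\to A\to$ with $P$ free and $P\to H^*A$ onto. Then $H^*A'$ has projective dimension at most one, so $A'$ is the cone of an injective map of projective modules. Since $L$ preserves coproducts and $\Tor_1(H^*A',T)=\Tor_2(H^*A,T)=0$, we get $H^*(LA')=H^*A'\otimes_UT$. Hence there is an exact sequence
\[
0\to H^*A\otimes_UT\to H^*(LA)\to\Sigma\Tor_1^U(H^*A,T)\to0.
\]
This gives the first description of $\cS$. For $A=LU$ the first map is the multiplication $T\otimes_UT\to T$, which is onto. It is therefore bijective, and $\Tor_1(T,T)=0$. The same exact sequence holds with $-\otimes^{\mathbf L}_UT$ in place of $L$, which gives the second description.
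\end{proof}

\begin{prop}\label{prop_free}
Let $U$ be the tensor product of a finitely generated free graded $k$-algebra $U_0$ with a polynomial ring $P$ on finitely many variables of degree two. Then $D(U)$ satisfies the telescope conjecture.
\end{prop}
\begin{proof}
The category $D(P)$ acts on $D(U)$. Its spectrum is the space of homogeneous primes \cite[\S5]{BIK}. It is generated by its unit, so all localizing subcategories of $D(U)$ are submodules. By Proposition \ref{prop_ltg} it suffices to treat $\Gamma_{\mathfrak p}D(U)$ for a homogeneous prime $\mathfrak p$.

The graded localization $P_{\mathfrak p}$ is regular, so its graded residue field $\kappa$ is a compact generator of $\Gamma_{\mathfrak p}D(P)$. Likewise $U'=U_0\otimes_k\kappa$ is a compact generator of $\Gamma_{\mathfrak p}D(U)$. Lemma \ref{lem_descent}, applied to $\kappa\otimes_P^{\mathbf L}-$ and restriction, reduces us to $D(U')$.

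The ring $U'$ is a free algebra over a graded field, so graded submodules of graded free modules are free. What follows is a graded form of the theorem of Krause and \v S\v tov\'\i\v cek \cite{KS}. Let $\cS\subseteq D(U')$ be smashing; Lemma \ref{lem_kunneth} applies. Every object of $\cS$ is isomorphic to its cohomology $N$. Write $N=P_0/P_1$ with $P_0$ and $P_1$ free, so that $P_1\otimes T\to P_0\otimes T$ is bijective. Then $N$ is the filtered colimit of the modules $N_i=P_0'/P_1'$, where $P_1'\subseteq P_0'$ are spanned by finite subsets of fixed bases of $P_1$ and $P_0$. Each satisfies $\Tor_1(N_i,T)=0$.

The cone of $N_i\to N_i\otimes T$ is killed by $-\otimes^{\mathbf L}T$. So its cohomology lies in $\cS$, and in particular so does the kernel $K_i$ of this map. As $N\otimes T=0$, the colimit of the $K_i$ is $N$. Finally $K_i$ is the quotient of a free module by the finitely generated submodule $P_1'$. It is thus the direct sum of a finitely presented module and a free module, and so is a direct sum of compact objects of $\cS$. Hence $N$ lies in the localizing subcategory generated by such objects.
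\end{proof}

\begin{prop}\label{prop_surface}
Let $r\geq2$ and
\[
U=k\langle a_1,\dots,a_r,b_1,\dots,b_r\rangle\Big/\Big(\sum_i(a_ib_i-b_ia_i)\Big),\qquad|a_i|=2,\quad|b_i|=3.
\]
Then $D(U)/\Loc(k)$ satisfies the telescope conjecture.
\end{prop}
\begin{proof}
The algebra $U$ is regular of dimension two \cite{Zh}. Explicitly, $k$ has a resolution
\begin{equation}\label{eq_res}
0\to U(-5)\xrightarrow{\ \alpha\ }U(-2)^r\oplus U(-3)^r\to U\to k\to0
\end{equation}
in which the entries of $\alpha$ are, up to sign, the generators. Its dual is a shift of the corresponding resolution by left modules. Let $U^*$ be the graded dual of $U$. Since $\Ext^2(-,U)$ is an exact duality on finite dimensional modules, the derived torsion submodule $\varinjlim\RHom(U/U_{\geq n},U)$ of $U$ is $\Sigma^{-2}U^*(5)$ in $D(\Gr U)$. In $D(U)$ it is $\Sigma^3U^*$. So if $L_0$ is the localization with kernel $\Loc(k)$, there is a triangle
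\begin{equation}\label{eq_tri}
U\to L_0U\to\Sigma^4U^*\to\Sigma U.
\end{equation}

Let $\cS\supsetneq\Loc(k)$ be a smashing subcategory of $D(U)$, with $L$ and $T$ as in Lemma \ref{lem_kunneth}. We first check the flatness hypothesis. Choose $A\in\cS\cap\Loc(k)^\perp$ and a non-zero map $g\colon U\to A$. By the self-duality of \eqref{eq_res} we have $A\otimes^{\mathbf L}_Uk=0$, so $\RHom(A,k)=0$. As $U$ is the homotopy limit of the $U/U_{\geq n}$, also $\RHom(A,U)=0$. Now \eqref{eq_tri} gives compatible isomorphisms
\[
\Hom(A,\Sigma^{-4}L_0U)\cong H^0(A)^*,\qquad\Hom(U,\Sigma^{-4}L_0U)\cong H^0(U)^*=k.
\]
Hence every map $U\to\Sigma^{-4}U$ in $D(U)/\Loc(k)$ factors through $g$, and so is killed by $L$. In this quotient \eqref{eq_res} becomes a triangle
\[
\Sigma^{-5}U\xrightarrow{\ \alpha\ }\Sigma^{-2}U^r\oplus\Sigma^{-3}U^r\to U\to\Sigma^{-4}U.
\]
Therefore $L\alpha$ is a split monomorphism, and no non-zero element of $T$ is annihilated on the left by all the generators. By \eqref{eq_res}, $\Tor_2(k,N)=0$ for each finitely generated graded left submodule $N\subseteq T$. Each such $N$ has projective dimension at most one, so $T$ has flat dimension at most one.

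By Lemma \ref{lem_kunneth}, $T\otimes_U^{\mathbf L}T\cong T$. So the kernel $\mathcal X$ of $-\otimes_U^{\mathbf L}T$ on $D(\Gr U)$ is smashing. It contains all $k(i)$.

In the quotient of $D(\Gr U)$ by $\Loc(k(i)\mid i\in\mathbb Z)$, the compact objects $U,U(1),\dots,U(4)$ generate, by \eqref{eq_res}. The graded morphisms between them are the same as in $D(\Gr U)$, because $U^*(5)$ lives in degrees at most $-5$. Their sum is thus a tilting object with endomorphism ring $\nabla=(U_{j-i})_{0\leq i,j\leq4}$, and the quotient is equivalent to $D(\nabla)$; compare \cite{MM}. As the relation of $U$ has degree five, $\nabla$ is the path algebra of a quiver. Hereditary rings satisfy the telescope conjecture \cite{KS}, so by (T3) $\mathcal X$ is generated by perfect complexes.

The totalizations of these complexes are compact objects of $\cS$. The localizing subcategory they generate contains the totalization $C$ of the two-term complex $U\to T$, since that complex lies in $\mathcal X$. Every $A\in\cS$ satisfies $A\cong A\otimes^{\mathbf L}_UC\in\Loc(C)$. So $\cS$ is generated by compact objects.
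\end{proof}

\begin{thm}\label{thm_tele}
Suppose the local ring at each singular point of $X$ is fissile, or has as completion the quotient of a Golod local ring by a regular sequence, or has codepth at most three. Then every smashing submodule of $S(X)$ is generated by compact objects. In particular, if $X$ is affine then $S(X)$ satisfies the telescope conjecture.
\end{thm}
\begin{proof}
By Proposition \ref{prop_ltg} and (S3) it suffices to treat $\Gamma_\m S(R)$, where $R$ is the completion of one of these rings. The fissile case is Theorem \ref{thm_local}. So we may assume that a Koszul complex $K$ on generators of $\m$ is as in case $(a)$ or $(b)$ of Proposition \ref{prop_structure}.

Let $D^f(K)$ be the derived category of dg $K$-modules with finite dimensional cohomology. Take the standard $R$-linear dg enhancements of $\thick(k)\subseteq\Dsg(R)$ and of $D^f(K)/\thick(K)$, and let $\cK$ and $\cK'$ be their derived categories. By (T2) we may replace $\Gamma_\m S(R)$ by $\cK$.

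As $K$ is perfect over $R$, extension and restriction of scalars induce functors $\Phi\colon\cK\to\cK'$ and $\Psi\colon\cK'\to\cK$. They preserve coproducts and compact objects, and $\Psi\Phi\cong K\otimes_R-$. Each $A\in\cK$ has $\m$-torsion cohomology, so $A\cong\Gamma_\m R\otimes^{\mathbf L}A$ and $\Loc(K\otimes A)=\Loc(A)$. By Lemma \ref{lem_descent} it suffices to treat $\cK'$.

The algebras in $(a)$ and $(b)$ are Koszul for the grading by word length. So the dg endomorphism algebra of $k$ is quasi-isomorphic to the quadratic dual $U$, and $\RHom_K(k,-)$ identifies $D^f(K)$ with $D(U)^c$. Thus $\cK'$ is the quotient of $D(U)$ by the localizing subcategory generated by the compact object $\RHom_K(k,K)$.

In case $(a)$, $U$ is as in Proposition \ref{prop_free}, and we conclude by (T3). In case $(b)$, $U$ is as in Proposition \ref{prop_surface}. Here $E$ is self-injective, so $\RHom_K(k,K)$ is a shift of $k$, and that proposition applies.
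\end{proof}

\section{A counterexample in codepth five}\label{sec_counter}

Let $k$ be an infinite field. Put $A=k[x,y]/(x,y)^2$ and
\[
R=A\otimes_kA\otimes_kk[z]/(z^2),
\]
an artinian local ring of codepth five. Let $V$ be the localization of $k[t^{1/2^n}\mid n\geq0]$ at the origin. It is a valuation domain with residue field $k$, and its maximal ideal $\mathfrak n$ is idempotent. Keller \cite{Ke} showed that such ideals contradict the telescope conjecture for derived categories. We transport his example to $S(R)$ using von Staudt's encoding of multiplication by incidences in the projective plane.

Let $I$ be the set of direct summands of $V^3$, with largest element $o=V^3$. Its cardinality is at most that of $k$, so we may regard $I$ as a subset of $k$. Let $\mathsf Q$ be the quiver with vertex set $I$ and one arrow $v\to o$ for each $v\neq o$. Put $M_v=A/(y-vx)$. For $v\neq o$ let $w_v\colon M_v\to M_o$ be the map sending $1$ to $x$, and let $w_o$ be the identity.

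\begin{lem}\label{lem_complex}
There is a $k$-linear functor $G$ from representations $N$ of $\mathsf Q$ to complexes of free $A$-modules with the following properties. Each term of $G(N)$ is $A\otimes W\otimes\bigoplus_vN_v$ for a fixed vector space $W$. There are homotopy equivalences of complexes of vector spaces $M_v\otimes_AG(N)\simeq N_v$ under which $w_v$ corresponds, up to homotopy, to the structure map $\alpha_v\colon N_v\to N_o$. The equivalences and homotopies are natural in $N$.
\end{lem}
\begin{proof}
Let $W$ have the same dimension as the rational function field $k(u)$, and write $O_v=k[u]_{(u-v)}$. For $v\in I$ and $n\in\mathbb Z$ choose an endomorphism $u_{v,n}$ of $W$ which makes it a $k[u]$-module isomorphic to
\[
\begin{cases}
k(u)\oplus k(u)/O_v&\text{if }v\neq o\text{ and }n=0,\\
k(u)\oplus O_o&\text{if }v=o\text{ and }n=-1,\\
k(u)&\text{otherwise.}
\end{cases}
\]
For $\lambda\in k$ the map $u_{v,n}-\lambda$ is bijective, with two exceptions. For $v\neq o$ the map $u_{v,0}-v$ is surjective, with kernel spanned by a vector $e_v$. The map $u_{o,-1}-o$ is injective, with cokernel spanned by the class of a vector $e_o$. For $v\neq o$ choose a linear form $\epsilon_v$ on $W$ with $\epsilon_v(e_v)=1$.

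Put $Y=\bigoplus_vW\otimes N_v$ and $u_n=\bigoplus_vu_{v,n}\otimes1$. Define $\nu\colon Y\to Y$ to be zero on $W\otimes N_o$, and on the other summands by
\[
\nu(w\otimes m)=\epsilon_v(w)\,e_o\otimes\alpha_v(m)\qquad(m\in N_v).
\]
Note that $\nu^2=0$. Let $G(N)$ have $A\otimes Y$ in every degree, with
\[
d^n=xu_n-y\quad(n\neq0),\qquad d^0=(xu_0-y)(1-\nu).
\]
This is a complex because $(x,y)^2=0$.

As a complex of vector spaces, $M_v\otimes G(N)$ is the direct sum of the two-term complexes $Y\to xY$ given by $u_n-v$, precomposed with $1-\nu$ when $n=0$. All but one of these maps are invertible. If $v\neq o$ the remaining one is naturally split surjective, with kernel $(1+\nu)(e_v\otimes N_v)$. If $v=o$ it is naturally split injective, with cokernel $xe_o\otimes N_o$. In both cases the cohomology lies in degree zero. Finally $w_v$ sends the cycle $e_v\otimes m+e_o\otimes\alpha_v(m)$ to the class of $xe_o\otimes\alpha_v(m)$.
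\end{proof}

The modules $v\cap v'$ are finitely generated and free over $V$. With the inclusion maps they form a representation of $\mathsf Q\times\mathsf Q$. Apply $G$ in each variable and totalize using direct sums. Then tensor over $k$ with the complex
\[
\cdots\xrightarrow{z}k[z]/(z^2)\xrightarrow{z}k[z]/(z^2)\xrightarrow{z}\cdots.
\]
We obtain a complex $P$ of free $R\otimes_kV$-modules with $\Sigma P\cong P$. Both $P$ and $P/\mathfrak nP$ are acyclic, since the last factor is contractible over $k$. So
\[
H(C)=H^0(C\otimes_RP)\quad\text{and}\quad\overline H(C)=H^0(C\otimes_RP/\mathfrak nP)
\]
define shift invariant homological functors from $\Dsg(R)$, and hence from $S(R)^c$, to $V$-modules. The universal coefficient theorem gives a natural exact sequence
\begin{equation}\label{eq_uct}
0\to H(C)\otimes_Vk\to\overline H(C)\to\Tor_1^V(H(C),k)\to0.
\end{equation}

Let $\cK$ be the quotient of $S(R)$ by the localizing subcategory generated by the compact objects killed by $H$. By (T3) and \eqref{eq_uct} both functors descend to $\cK^c$, and there $H$ reflects isomorphisms.

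Write $X_{v,v'}\in\cK^c$ for the image of the $R$-module $M_v\otimes_kM_{v'}$, on which $z$ acts as zero. By Lemma \ref{lem_complex} we have $H(X_{v,v'})=v\cap v'$, and $H$ sends the maps induced by the $w_v$ to the inclusions.

\begin{lem}\label{lem_staudt}
There are an object $C\in\cK^c$ with $H(C)=V$ and a multiplicative map $V\to\End(C)$, $a\mapsto[a]$, such that $H[a]$ is multiplication by $a$.
\end{lem}
\begin{proof}
Let $j_v\colon X_{v,o}\to X_{o,o}$ be induced by $w_v$. For $v\subseteq v'$ the top arrow in the commutative square
\[
\begin{CD}
X_{v,v'}@>>>X_{v,o}\\
@VVV@VV{j_v}V\\
X_{o,v'}@>>>X_{o,o}
\end{CD}
\]
is invertible. When $v=v'$ so is the left arrow. Hence $j_v$ factors through $j_{v'}$ whenever $v\subseteq v'$. Since $H$ reflects isomorphisms, if $v'=v_1\oplus\cdots\oplus v_n$ then $j_{v'}$ agrees with $(j_{v_1},\dots,j_{v_n})$ up to an isomorphism of the source.

In particular the coordinate axes $Ve_1,Ve_2,Ve_3$ give a decomposition $X_{o,o}=C_1\oplus C_2\oplus C_3$. For $p<q$ and $a\in V$ consider $v=V(e_p-ae_q)$. The map $j_v$ factors through $C_p\oplus C_q$, and its component in $C_p$ is invertible. So up to an isomorphism of the source it has components $(1,-a_{pq})$, for a unique $a_{pq}\colon C_p\to C_q$. Moreover $H(a_{pq})=a$.

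The vector $e_1-abe_3$ lies in the direct summand $V(e_1-ae_2)\oplus V(e_2-be_3)$ of $V^3$. So there are maps $f$ and $g$ with
\[
(1,0,-(ab)_{13})=(1,-a_{12},0)\circ f+(0,1,-b_{23})\circ g.
\]
Comparing components gives $f=1$, $g=a_{12}$, and $(ab)_{13}=b_{23}a_{12}$. The maps $1_{pq}$ are invertible. Taking $a=1$ or $b=1$ gives $b_{23}=b_{13}1_{12}^{-1}$, $a_{12}=1_{23}^{-1}a_{13}$, and $1_{13}=1_{23}1_{12}$. Hence $(ab)_{13}=b_{13}1_{13}^{-1}a_{13}$. Take $C=C_1$ and $[a]=1_{13}^{-1}a_{13}$.
\end{proof}

\begin{thm}\label{thm_counter}
For every infinite field $k$ the telescope conjecture fails for $S(R)$, where
\[
R=k[x_1,y_1,x_2,y_2,z]\big/\big((x_1,y_1)^2+(x_2,y_2)^2+(z^2)\big).
\]
\end{thm}
\begin{proof}
By (T3) it suffices to find a non-zero smashing subcategory of $\cK$ without non-zero compact objects. Put $c_n=[t^{1/2^n}]$, so that $c_n=c_{n+1}^2\neq0$. Let $Z$ be the homotopy colimit of
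\[
C\xrightarrow{c_1}C\xrightarrow{c_2}C\longrightarrow\cdots.
\]
The maps $c_0,c_1,\dots$ from the successive terms to $C$ are compatible, so each $c_n$ factors through $Z$. In particular $Z\neq0$.

An object $Y$ lies in $\Loc(Z)^\perp$ if and only if all $c_n$ act as zero on $\Hom^*(C,Y)$. One implication follows from this factorization, and the other from the Milnor sequence. As $C$ is compact, the condition is closed under coproducts. So $\Loc(Z)$ is smashing.

Extend $\overline H$ to a coproduct preserving homological functor on $\cK$ \cite[\S2]{Kr1}. By \eqref{eq_uct} it kills all $c_n$, so it vanishes on $\Loc(Z)$. Let $C'\in\Loc(Z)$ be compact. Then $C'\in\Loc(C)$, and hence $C'\in\thick(C)$. As $V$ is coherent, $H(C')$ is finitely presented. By \eqref{eq_uct} we have $H(C')\otimes_Vk=0$, so $H(C')=0$ by Nakayama's lemma. Thus $C'=0$.
\end{proof}

\begin{rem}
The ring $A$ is Golod. So in Theorem \ref{thm_tele} one cannot replace the Golod ring by a tensor product of two Golod rings.
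\end{rem}

\end{document}
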